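\documentclass[12pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{Theorem}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\desc}{\operatorname{Desc}}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\rchi}{\overline{\boldsymbol{\chi}}}

\title[A short proof of reciprocity]{A short proof of reciprocity for the
greedy normal form of a right-angled Coxeter group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Scott proved that the noncommutative characteristic series of the greedy
normal form of a right-angled Coxeter group satisfies a reciprocity
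formula when the nerve is an Eulerian sphere. We give a short proof,
based on one identity: the signed transition matrix of the normal form is
$\pm UVU$, where $U$ and $V$ are the two inclusion--exclusion involutions
of the nerve.
\end{abstract}

\maketitle

\section{Introduction}

{\bf Background.}
Let $(W,S)$ be a Coxeter system with $S$ finite, and let $\gamma(t)$ be
its growth series. The formula $\gamma(1/t)=\pm\gamma(t)$ was found by
Serre \cite{Serre} for affine groups and extended by Charney and Davis
\cite{CD} to groups with Eulerian nerve. For right-angled groups, Scott
\cite{Scott} lifted it to an identity in noncommuting variables.

To state his result, write $\ell$ for word length and
$\desc(w)=\{s\in S\mid \ell(sw)<\ell(w)\}$. The {\em nerve} $N$ is the
simplicial complex of all $\sigma\subseteq S$, including $\emptyset$,
that generate a finite subgroup. The longest element of that subgroup is
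denoted $w_\sigma$. Take $\cA=N\setminus\{\emptyset\}$ as an alphabet.
The {\em greedy normal form} is the language $\cL$ of words
$\sigma_n\cdots\sigma_1$ over $\cA$, with $n\geq0$, such that
\[
\desc(w_{\sigma_i}\cdots w_{\sigma_1})=\sigma_i\qquad(1\leq i\leq n).
\]
Its {\em characteristic series} is $\chi=\sum_{\alpha\in\cL}\alpha$. The
{\em reciprocal} $\chi^*$, defined in Section~\ref{s:series}, results from
inverting every letter in a rational representation of $\chi$. Finally,
$N$ is an {\em Eulerian $k$-sphere} if the reduced Euler characteristics
of its links satisfy $\rchi(\Lk\sigma)=(-1)^{k-|\sigma|}$ for all
$\sigma\in N$, where $|\sigma|$ is the number of vertices and
$\Lk\emptyset=N$.

\medskip
{\bf The Reciprocity Theorem.}
We reprove the main theorem of \cite{Scott} (Theorems~2 and~8.4 there; we
use the numbering of the arXiv version).

\begin{Theorem}[Scott]
If $W$ is right-angled and $N$ is an Eulerian $k$-sphere, then $\chi^*$
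exists and equals $(-1)^{k+1}\chi$.
\end{Theorem}

Scott's proof has three stages. He obtains a transition matrix for $\cL$
from the minimal hyperplanes of the Tits cone. He shows that a signed
version of it, the {\em anti-incidence matrix} $J$, is an involution. He
then deduces the formula by factoring a matrix. The second stage is the
hard one. It computes the Euler characteristics of several families of
subcomplexes and their intersections, using a deformation retraction and
a duality theorem for Eulerian posets.

We replace that stage by the identity $J=(-1)^kUVU$, in which $U$ and $V$
are the signed inclusion matrices of $N$. Its proof is the evaluation of
one double sum. Since $U^2=V^2=I$, it shows at once that $J^2=I$. For the
first stage we use a sign computation with simple roots. The third stage
is Scott's argument \cite[Lemma~8.3]{Scott}, written row by row. No result
of \cite{Scott} is assumed. The outside facts we need are two textbook
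properties of descent sets and, to see that reciprocals are well defined,
the residual finiteness of free groups.

\medskip
{\bf Related Work.}
Scott \cite{Scott-cubes} extended his theorem to Eulerian cube complexes,
building on the results of \cite{Scott}. Okun and Scott \cite{OS1} gave a
partial interpretation of it by Poincar\'e duality in $L^2$-homology,
when the Davis complex is a generalized homology manifold. They later
found a simple proof of reciprocity for one-variable growth series of
CAT(0) cube complexes \cite{OS2}, which does not treat the series $\chi$.

The local description of $\cL$ in Section~\ref{s:greedy} is known. It is
the condition defining the normal form of Cartier and Foata \cite{CF} and
the normal cube paths of Niblo and Reeves \cite{NR}; see also
\cite[Proposition~8.2]{Scott}. M\"obius inversion over cliques was applied
to the Cartier--Foata transitions by Abbes and Mairesse \cite{AM}, and the
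device of factoring a matrix indexed by a semilattice through its zeta
matrix is due to Lindstr\"om \cite{Lindstrom} and Wilf \cite{Wilf}. We
have not found the factorization of $J$ in the literature.

\medskip
{\bf Organization.}
Section~\ref{s:series} defines the reciprocal. Section~\ref{s:greedy}
gives a representation of $\chi$, Section~\ref{s:matrix} factors the
anti-incidence matrix, and Section~\ref{s:recip} proves the theorem. The
remarks and the example are not used in the proof. Throughout, $[P]$ is
$1$ if the statement $P$ is true and $0$ otherwise.

\section{Rational series and their reciprocals}\label{s:series}

The definitions here follow \cite[Sections~2--4]{Scott}. Let $F$ be the
free group on a finite alphabet $\cA$, and let $\deg\alpha$ be the
exponent sum of $\alpha\in F$. A {\em Laurent series} is a formal sum
$\sum_{\alpha\in F}r_\alpha\alpha$, with $r_\alpha\in\bbQ$, in which the
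reduced words that occur have a bounded number of inverse
letters.\footnote{This is the condition $\operatorname{Ord}>-\infty$ of
\cite{Scott}, with inverse letters counted negatively.} Such a series has
finitely many terms of each degree, and its degrees are bounded below. So
products are defined, and the Laurent series form a ring $\bbQ((\cA))$.

A {\em representation} of a power series $\lambda$ consists of a row $A$
and a column $B$ over $\bbQ$, and a matrix $Q=\sum_{a\in\cA}aQ_a$ with
each $Q_a$ a square matrix over $\bbQ$, such that
\[
\lambda=A(I-Q)^{-1}B=\sum_{n\geq0}AQ^nB.
\]
Put $\overline Q=\sum_a a^{-1}Q_a$. If $I-\overline Q$ is invertible over
$\bbQ((\cA))$ for some representation, we say that the {\em reciprocal}
of $\lambda$ exists, and set
\[
\lambda^*=A(I-\overline Q)^{-1}B.
\]
This definition is justified by \cite[Proposition~4.1]{Scott}. We include
a proof that avoids the theory of minimal representations.

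\begin{proposition}\label{prop:welldefined}
All representations of $\lambda$ with $I-\overline Q$ invertible give the
same series $\lambda^*$.
\end{proposition}

\begin{proof}
For a homomorphism $\theta:F\to GL_m(\bbQ)$, the rule
$\alpha\mapsto t^{\deg\alpha}\theta(\alpha)$ defines a ring homomorphism
$\Theta$ from $\bbQ((\cA))$ to the $m\times m$ matrices over $\bbQ((t))$.
It sends $A(I-\overline Q)^{-1}B$ to the Laurent expansion of $f(1/t)$,
where $f$ is the matrix of rational functions
\[
f(t)=(A\otimes I)\Bigl(I-t\sum_aQ_a\otimes\theta(a)^{-1}\Bigr)^{-1}
(B\otimes I).
\]
The Taylor series of $f$ is obtained by substituting $t\theta(a)^{-1}$
for each $a$ in $\lambda$, so $f$ does not depend on the representation.
Hence every $\Theta$ kills the difference of two candidates for
$\lambda^*$. But no nonzero series is killed by every $\Theta$. Indeed, by
residual finiteness its finitely many words of lowest degree remain
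distinct in some finite quotient of $F$, and we can take $\theta$ to be
the regular representation of that quotient.
\end{proof}

\section{The greedy normal form}\label{s:greedy}

Let $W$ be right-angled, so that any two distinct generators either
commute or generate an infinite group. Then $N$ consists of the sets of
pairwise commuting generators, and $w_\sigma=\prod_{s\in\sigma}s$. For
$\sigma,\tau\in N$ put
\[
\St(\sigma)=\{s\in S\mid\sigma\cup\{s\}\in N\},
\]
and write $\sigma\to\tau$ if $\tau\cap\St(\sigma)=\emptyset$. Note that
$\sigma\to\emptyset$ always holds, while $\emptyset\to\tau$ holds only
for $\tau=\emptyset$. Since membership in $N$ is a condition on pairs
(that is, $N$ is a flag complex), we have
\begin{equation}\label{eq:flag}
\sigma\cup\rho\in N\iff\rho\subseteq\St(\sigma)\qquad(\sigma,\rho\in N).
\end{equation}

We use two standard facts. First, $\desc(w)\in N$ for every $w\in W$
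\cite[Lemma~4.7.2]{Davis}. Second, if $\alpha_s$ is the simple root of
$s$ in the geometric representation, then the root $w^{-1}\alpha_s$ is
negative when $s\in\desc(w)$ and positive otherwise
\cite[Section~5.4]{Humphreys}.

\begin{lemma}\label{lem:local}
For $\sigma\in N$ and $w\in W$, we have $\desc(w_\sigma w)=\sigma$ if and
only if $\sigma\to\desc(w)$.
\end{lemma}

\begin{proof}
The involution $w_\sigma$ negates $\alpha_s$ for $s\in\sigma$ and fixes
$\alpha_s$ for $s\in\St(\sigma)\setminus\sigma$. So inside $\St(\sigma)$,
the sets $\desc(w_\sigma w)$ and $\desc(w)$ differ exactly at the elements
of $\sigma$. Thus $\sigma\to\desc(w)$ if and only if
$\desc(w_\sigma w)\cap\St(\sigma)=\sigma$. This is equivalent to
$\desc(w_\sigma w)=\sigma$, because a simplex containing $\sigma$ lies in
$\St(\sigma)$.
\end{proof}

By induction on $n$, a word $\sigma_n\cdots\sigma_1$ over $\cA$ is in
$\cL$ if and only if $\sigma_n\to\cdots\to\sigma_1\to\emptyset$. Index
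rows and columns by $N$, and define
\[
A_\tau=1,\qquad
Q_{\sigma,\tau}=\begin{cases}
[\sigma\to\tau]\,\sigma&\text{if }\sigma\neq\emptyset,\\
0&\text{if }\sigma=\emptyset,
\end{cases}
\qquad B_\sigma=[\sigma=\emptyset].
\]
Then $AQ^nB$ is the sum of the words of length $n$ in $\cL$, so
\begin{equation}\label{eq:rep}
\chi=A(I-Q)^{-1}B.
\end{equation}

\begin{remark}
Scott also proves that $\chi$ is rational for every Coxeter group, using
the finiteness theorem of Brink and Howlett \cite{BH}. We do not need
this, but it can be read off from a standard consequence of \cite{BH}:
the reduced expressions form a regular language \cite[Section~4.8]{BB},
so there are finitely many sets
$K(w)=\{u\mid\ell(uw)=\ell(u)+\ell(w)\}$. The condition
$\desc(w_\sigma w)=\sigma$ forces $w_\sigma\in K(w)$, and then
$K(w_\sigma w)=\{u\in K(w_\sigma)\mid uw_\sigma\in K(w)\}$. Since
$\desc(v)=S\setminus K(v)$, the sets $K(w)$ are the states of a finite
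automaton that reads $\cL$ from right to left.
\end{remark}

\section{Factoring the anti-incidence matrix}\label{s:matrix}

Define three $N\times N$ integer matrices by
\begin{align*}
T_{\sigma,\tau}&=(-1)^{|\sigma|}[\sigma\to\tau],\\
U_{\sigma,\tau}&=(-1)^{|\sigma|}[\sigma\subseteq\tau],\\
V_{\sigma,\tau}&=(-1)^{|\sigma|}[\sigma\supseteq\tau].
\end{align*}
Scott's anti-incidence matrix is $J=-T$. The elementary identity
\begin{equation}\label{eq:ie}
\sum_{X\subseteq Y\subseteq Z}(-1)^{|Y|}=(-1)^{|X|}[X=Z]
\end{equation}
for finite sets $X$ and $Z$ says that $U^2=V^2=I$.

Now suppose that $N$ is an Eulerian $k$-sphere, and put
$\eps=(-1)^{k+1}$. By definition, $\rchi(\Lk\sigma)$ is the sum of
$(-1)^{|\nu|-|\sigma|-1}$ over the simplices $\nu\supseteq\sigma$. The
Eulerian condition therefore reads
\begin{equation}\label{eq:euler}
\sum_{\nu\in N,\ \nu\supseteq X}(-1)^{|\nu|}=\eps\,[X\in N]
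\qquad(X\subseteq S),
\end{equation}
the sum being empty when $X\notin N$.

\begin{proposition}\label{prop:factor}
If $N$ is an Eulerian $k$-sphere, then $T=\eps\,UVU$. Consequently
$T^2=I$ and $AT=\eps A$.
\end{proposition}

\begin{proof}
Using \eqref{eq:euler}, \eqref{eq:flag} and \eqref{eq:ie} in turn,
\begin{align*}
(UVU)_{\sigma,\tau}
&=(-1)^{|\sigma|}\sum_{\rho\subseteq\tau}(-1)^{|\rho|}
  \sum_{\nu\in N,\ \nu\supseteq\sigma\cup\rho}(-1)^{|\nu|}\\
&=\eps\,(-1)^{|\sigma|}\sum_{\rho\subseteq\tau\cap\St(\sigma)}(-1)^{|\rho|}
 \;=\;\eps\,T_{\sigma,\tau}.
\end{align*}
Thus $T$ is conjugate to the involution $\eps V$. If $e$ is the unit row
vector at $\emptyset$, then $eU=A$ and $eV=e$, so
$AT=\eps\,eUUVU=\eps\,eU=\eps A$.
\end{proof}

\begin{remark}
The same computation describes $J$ for any finite flag complex $N$. Let
$c(\nu)$ be the left side of \eqref{eq:euler} at $X=\nu\in N$, and let
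$C$ be the diagonal matrix with these entries. By \eqref{eq:ie},
$\sum_{\nu\in N,\,\nu\supseteq X}(-1)^{|\nu|}c(\nu)=[X\in N]$, and using
this in place of \eqref{eq:euler} gives $T=UCVU$. So $J$ is conjugate to
the triangular matrix $-CV$, and its eigenvalues are the numbers
$\rchi(\Lk\nu)$ for $\nu\in N$.

This also shows that $J^2=I$ {\em only} for Eulerian spheres. If
$(CV)^2=I$, the diagonal entries give $c(\nu)=\pm1$, and the entry at
$(\nu,\nu\setminus\{s\})$, for $s\in\nu$, gives
$c(\nu)=c(\nu\setminus\{s\})$. Hence $c$ is constant, and its value on a
top-dimensional simplex is $(-1)^{\dim N+1}$.
\end{remark}

\section{Reciprocity}\label{s:recip}

\begin{theorem}
Let $(W,S)$ be a right-angled Coxeter system whose nerve is an Eulerian
$k$-sphere. Then $\chi^*$ exists and $\chi^*=(-1)^{k+1}\chi$.
\end{theorem}

\begin{proof}
We use the representation \eqref{eq:rep}. For $\sigma\neq\emptyset$ put
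$z_\sigma=(-1)^{|\sigma|}\sigma$, a unit of $\bbQ((\cA))$. Let $\Lambda$
be the diagonal matrix with entry $1$ at $\emptyset$ and $-z_\sigma$ at
each $\sigma\neq\emptyset$. We claim that
\begin{equation}\label{eq:key}
(I-Q)\,T=\Lambda\,(I-\overline Q).
\end{equation}
Write $I_\sigma$ and $T_\sigma$ for row $\sigma$ of $I$ and of $T$. Row
$\emptyset$ of each side is $I_\emptyset$, since
$T_\emptyset=I_\emptyset$. For $\sigma\neq\emptyset$, row $\sigma$ of $Q$
is $z_\sigma T_\sigma$ and row $\sigma$ of $\overline Q$ is
$z_\sigma^{-1}T_\sigma$. As $T^2=I$ by Proposition~\ref{prop:factor},
\[
(I_\sigma-z_\sigma T_\sigma)\,T=T_\sigma-z_\sigma I_\sigma
=-z_\sigma\,(I_\sigma-z_\sigma^{-1}T_\sigma),
\]
which proves \eqref{eq:key}.

The matrices $I-Q$, $T$ and $\Lambda$ are invertible over $\bbQ((\cA))$.
Hence so is $I-\overline Q$, with inverse $T(I-Q)^{-1}\Lambda$, and
$\chi^*$ exists. Finally, $AT=\eps A$ and $\Lambda B=B$, so
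\[
\chi^*=AT(I-Q)^{-1}\Lambda B=\eps\,A(I-Q)^{-1}B=(-1)^{k+1}\chi.
\qedhere
\]
\end{proof}

\begin{example}
For the infinite dihedral group, $N=\{\emptyset,x,y\}$ is a $0$-sphere
with vertices $x$ and $y$, so $\eps=-1$. Here
\[
U=\begin{bmatrix}1&1&1\\0&-1&0\\0&0&-1\end{bmatrix},\quad
V=\begin{bmatrix}1&0&0\\-1&-1&0\\-1&0&-1\end{bmatrix},\quad
T=\begin{bmatrix}1&0&0\\-1&0&-1\\-1&-1&0\end{bmatrix},
\]
and $T=-UVU$. The series $\chi=1+x+y+xy+yx+\cdots$ satisfies
$\chi^*=-\chi$. Setting $x=y=t$ gives $\gamma(1/t)=-\gamma(t)$ for the
growth series $\gamma(t)=(1+t)/(1-t)$.
\end{example}

\end{document}
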